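\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\mz}{{\mathbb Z}}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\md}{{\mathbb D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}
\newtheorem*{thm_nonumber}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Sharp weighted inequalities for the eigenvalues of non-selfadjoint Jacobi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every $p\geq1$, the loss of a power in the Lieb-Thirring inequality of Hansmann and Katriel can be reduced to a single logarithm, and that this is optimal. For $p>1$ we determine all admissible weights that depend on the dyadic distances to the essential spectrum and to its endpoints. In particular, the bounds of Golinskii and Kupin and of B\"ogli and Petpradittha extend from $p\geq\frac32$ to $p>1$. At $p=1$ the characterisation holds for monotone weights and fails in general.
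\end{abstract}

\section{Introduction and Results}

Given bounded complex sequences $\{a_n\},\{b_n\},\{c_n\}$, we consider the Jacobi operator on $l^2(\mz)$,
$$(Ju)(n)=a_{n-1}u(n-1)+b_nu(n)+c_nu(n+1).$$
The choice $a_n=c_n\equiv1$, $b_n\equiv0$ gives the free operator $J_0$. We measure the size of $J-J_0$ by the sequence
$$d_n=\max\big(|a_{n-1}-1|,|a_n-1|,|b_n|,|c_{n-1}-1|,|c_n-1|\big).$$
If $d_n\to0$, the spectrum of $J$ outside $[-2,2]$ is a set $\sigma_d(J)$ of isolated eigenvalues of finite algebraic multiplicity. To describe their position we use
$$\delta=\dist(\lambda,[-2,2]),\qquad r=\dist(\lambda,\{-2,2\}),\qquad \kappa=\min\big(1,|\lambda^2-4|^{\frac12}\big),$$
all regarded as functions of $\lambda$. For a nonincreasing $f:[0,\infty)\to[0,\infty)$ we put $[f]=f(0)+\int_0^\infty f(t)\,dt$.

\begin{thm}\label{thm1}
Let $p\geq1$ and $d\in l^p(\mz)$. Then
\begin{equation}\label{main1}
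\sum_{\lambda\in\sigma_d(J)}\frac{\delta^p}{\kappa\,\log(e+1/\delta)}\leq C(p)\|d\|_{l^p}^p,
\end{equation}
and for every nonincreasing $f\geq0$,
\begin{equation}\label{main2}
\sum_{\lambda\in\sigma_d(J)}\frac{\delta^p}{\kappa}\,f\Big(\log_+\frac1r\Big)\leq C(p)[f]\,\|d\|_{l^p}^p.
\end{equation}
The logarithm in (\ref{main1}) is optimal: if (\ref{main1}) holds for all $J$, with some constant, when $1/\log(e+1/\delta)$ is replaced by a function $\varphi(\delta)\geq0$, then $\varphi(\delta)\log(e+1/\delta)$ is bounded on $(0,\infty)$.
\end{thm}

\begin{rem}
Eigenvalues and zeros are repeated according to algebraic multiplicity. The letters $c,C$ stand for positive constants whose values may vary; they are absolute unless parameters are displayed. We write $x\asymp y$ for $cy\leq x\leq Cy$.
\end{rem}

For selfadjoint $J$ and $p\geq1$, Hundertmark and Simon \cite{HS} proved that $\sum\delta^{p-1/2}\leq C(p)\|d\|_{l^p}^p$. Building on work of Borichev, Golinskii and Kupin \cite{BGK}, Hansmann and Katriel obtained the following non-selfadjoint counterpart.

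\begin{thm_nonumber}[\cite{HK}, Theorem 1]
Let $\tau\in(0,1)$. For $p>1$,
\begin{equation}\label{hk}
\sum_{\lambda\in\sigma_d(J)}\frac{\delta^{p+\tau}}{|\lambda^2-4|^{\frac12}}\leq C(p,\tau)\|d\|_{l^p}^p.
\end{equation}
For $p=1$ the same holds with the exponent $\frac12+\frac\tau4$ in the denominator.
\end{thm_nonumber}

Both statements follow from (\ref{main1}). B\"ogli and \v Stampach \cite{BS} showed that (\ref{hk}) is false for $\tau=0$, and Theorem \ref{thm1} identifies the exact loss. Two further known bounds are contained in (\ref{main2}). One is Hansmann's inequality \cite{H},
\begin{equation}\label{han}
\sum_{\lambda\in\sigma_d(J)}\delta^p\leq C(p)\|d\|_{l^p}^p,\qquad p\geq1,
\end{equation}
which we shall use for eigenvalues far from $[-2,2]$. The other is Golinskii's bound \cite{G} on $\sum\delta\,|\lambda^2-4|^{-(1-\tau)/2}$ for $p=1$ (see also Remark \ref{gauge}).

We obtain Theorem \ref{thm1} from a description of the admissible weights. The region $\{\delta>0,\ r<4\}$ is the disjoint union of the sets
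$$\Sigma_{jk}=\{\lambda:\ 4^{-j}\leq\delta<4^{1-j},\ \ 4^{-k}\leq r<4^{1-k}\},\qquad 0\leq k\leq j.$$
Outside this region $\delta\geq2$ and $\kappa=1$, so that (\ref{han}) applies. For an array $F=\{F_{jk}\}_{0\leq k\leq j}$ of nonnegative numbers, let $A_p(F)\in[0,\infty]$ be the smallest constant such that, for all $J$ with $d\in l^p(\mz)$,
$$\sum_{0\leq k\leq j}F_{jk}S_{jk}\leq A_p(F)\|d\|_{l^p}^p,\qquad\text{where}\quad S_{jk}=\sum_{\lambda\in\sigma_d(J)\cap\Sigma_{jk}}\frac{\delta^p}{\kappa}.$$
We set
$$\|F\|=\sup_{j\geq0}\ \sum_{k=0}^jF_{jk},$$
and call $F$ \emph{monotone} if $F_{j'k'}\leq F_{jk}$ whenever $j'\geq j$ and $k'\geq k$.

\begin{thm}\label{thm2}
\emph{(a)} If $p>1$, then $c\|F\|\leq A_p(F)\leq C(p)\|F\|$ for every $F$.

\emph{(b)} If $F$ is monotone, then $c\|F\|\leq A_1(F)\leq C\|F\|$.

\emph{(c)} There is an array with $\|F\|=1$ and $A_1(F)=\infty$.
\end{thm}

The lower bounds come from long constant imaginary potentials, the type of example used in \cite{BS}. So for $p>1$ these potentials are the only obstruction, whereas a second one appears at $p=1$.

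A different line of work starts from the method of Frank, Laptev, Lieb and Seiringer \cite{FLLS}. For $\theta\in[0,\frac\pi2)$ let $\Omega_\theta^\pm=\{\lambda:2\mp\Re\lambda<\tan(\theta)|\Im\lambda|\}$. Golinskii and Kupin \cite{GK} proved (in the formulation of \cite{HK}) that for $p\geq\frac32$,
\begin{equation}\label{gk}
\sum_{\lambda\in\sigma_d(J)\cap\Omega_\theta^\pm}|\lambda\mp2|^{p-\frac12}\leq C(p)(1+\tan\theta)^p\|d\|_{l^p}^p.
\end{equation}
From this, a bound on all eigenvalues with the weight $\delta^{p+\tau}|\lambda^2-4|^{-1/2-\tau}$ was derived in \cite[Theorem 2]{HK}. The strongest result in this direction is due to B\"ogli and Petpradittha \cite{BP}, following \cite{B2}. Again for $p\geq\frac32$, they replace the factor $(\delta/r)^\tau$ by any continuous, nonincreasing, integrable function of $\log(r/\delta)$. They also show that integrability is necessary and that the order in $\theta$ in (\ref{gk}) is sharp. The restriction on $p$ stems from a convexity argument. (For Schr\"odinger operators its removal was announced in a version of \cite{BP2}; that preprint now has the subtitle `a counterexample', and we make no use of it.)

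To state our result on this question, put
$$\mathcal N(d)=\sum_{n:\,d_n>0}d_n\log\log\frac{e^e\|d\|_{l^1}}{d_n}.$$
If $d$ has $N$ nonzero terms, then $\|d\|_{l^1}\leq\mathcal N(d)\leq\|d\|_{l^1}\log\log(e^eN)$ by concavity.

\begin{thm}\label{thm3}
Let $f\geq0$ be nonincreasing.

\emph{(a)} If $p>1$, then (\ref{gk}) holds, and
\begin{equation}\label{main3}
\sum_{\lambda\in\sigma_d(J)}\frac{\delta^p}{\kappa}\,f\Big(\log\frac r\delta\Big)\leq C(p)[f]\,\|d\|_{l^p}^p.
\end{equation}

\emph{(b)} If $p=1$, the left-hand sides of (\ref{gk}) and (\ref{main3}) are at most $C(\theta)\mathcal N(d)$ and $C[f]\,\mathcal N(d)$, respectively.
\end{thm}

We have not been able to decide whether $\mathcal N(d)$ can be replaced by $\|d\|_{l^1}$ in part (b). Let us also note that (\ref{main1}) is not a consequence of (\ref{main3}), even for $p\geq\frac32$, because $1/(1+t)$ is not integrable.

As in \cite{BGK,HK}, we view eigenvalues as zeros of a determinant. The losses are avoided by adapting both the determinant and the domain in Jensen's formula to the scale under consideration. Several ingredients have precedents. Cutting the perturbation at a variable height goes back to Lieb and Thirring \cite{LT}, and moving its small part into the reference operator of a determinant is done in \cite{DHHK}. Green's functions of subdomains are used to count zeros in \cite{FG}. For $p=1$ we work with the three-term recurrence, as Golinskii does \cite{G}, and with a discrete version of Weidl's partition of the line \cite{W}.

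Section \ref{prelim} lists the facts that we quote, and Section \ref{complex} contains the estimate for zeros. The upper bounds in Theorem \ref{thm2} are proved in Sections \ref{pbig} and \ref{pone}, and the lower bounds in Section \ref{lower}. Theorems \ref{thm1} and \ref{thm3} are deduced in Section \ref{final}.

\section{Preliminaries}\label{prelim}

We write $\mathbf S_q$ for the Schatten classes. Let $A$ be bounded and $V$ of finite rank. The functions $\det(I-(\lambda-A)^{-1}V)$ and $\det_2(I-(\lambda-A)^{-1}V)$ are holomorphic off $\sigma(A)$ and tend to $1$ at infinity. Their zeros are the eigenvalues of $A+V$ off $\sigma(A)$, with the same multiplicities. We also use $\det_2(I-XY)=\det_2(I-YX)$ and
\begin{equation}\label{det}
\log|{\det}_2(I-X)|\leq C(q)\|X\|_{\mathbf S_q}^q,\qquad 1<q\leq2.
\end{equation}
See \cite[Section 2]{HK} for references. By \cite[Lemmas 10 and 11]{HK}, if $q>1$ and $X$ is the diagonal operator given by a nonnegative sequence $x\in l^q(\mz)$, then
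\begin{equation}\label{res}
\big\|X^{\frac12}|\lambda-J_0|^{-\frac12}\big\|_{\mathbf S_{2q}}^{2q}\leq\frac{C(q)\|x\|_{l^q}^q}{\delta^{q-1}|\lambda^2-4|^{\frac12}}.
\end{equation}

Throughout, $\lambda=z+z^{-1}$ with $z$ in the unit disc $\md$, and
$$\rho=|1-z^2|,\qquad\eta=1-|z|.$$
Then $\eta\leq\rho<2$, and by \cite[Lemma 7]{HK},
\begin{equation}\label{conf}
|\lambda^2-4|^{\frac12}=\frac\rho{|z|},\qquad\frac{\rho\eta}{2|z|}\leq\delta\leq\frac{1+\sqrt2}{2}\,\frac{\rho\eta}{|z|}.
\end{equation}
If $r<4$, then $|z|>\frac17$ and $2r\leq|\lambda^2-4|\leq8r$. Consequently,
\begin{equation}\label{near}
\tfrac17\sqrt{2r}\leq\rho\leq\sqrt{8r},\qquad\kappa\asymp\rho,\qquad\delta/\kappa\asymp\eta\qquad(r<4).
\end{equation}

\section{Complex analysis}\label{complex}

We call positive numbers $\eps_0,\dots,\eps_K$ \emph{admissible} if $\sum_k4^k\eps_k\leq2$. They define the open set
$$\mathcal U=\bigcup_{k=0}^K\Big\{\lambda:\ \tfrac124^{-k}<r<4^{1-k},\ \ \delta>\tfrac12\eps_k\Big\}.$$

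\begin{thm}\label{zeros}
There is an absolute constant $c_*>0$ with the following property. Let $\eps_0,\dots,\eps_K$ be admissible, and put
$$Z_k=\{z\in\md:\ c_*2^{-k}\leq\rho\leq2^{5-k},\ \ \rho\eta\geq c_*\eps_k\},\qquad Z=\bigcup_{k=0}^KZ_k.$$
Then $Z$ contains $0$ and the preimage of $\mathcal U$. If $h$ is holomorphic near $Z$ and $h(0)=1$, then
\begin{equation}\label{jensen}
\sum_{h(z)=0,\ z+z^{-1}\in\mathcal U}\eta\ \leq\ C\sum_{k=0}^K2^{-k}\sup_{Z_k}\log_+|h|.
\end{equation}
\end{thm}

\begin{proof}
Let $t=2^{-K-4}$. Define $\psi(s)=t$ for $0\leq s<t$, and
$$\psi(s)=\min\{2^k\eps_k:\ 0\leq k\leq K,\ \ 2^{-k-4}\leq s\leq2^{4-k}\},\qquad t\leq s\leq2.$$
This function takes finitely many values, all in $(0,2]$. Consider the positive harmonic function
$$u(z)=\frac1{2\pi}\int_{|\xi|=1}\frac{1-|z|^4}{|\xi-z^2|^2}\,\psi(|1-\xi|)\,|d\xi|.$$
For given $z$, let $B=\{\xi:|\xi|=1,\ \rho/2\leq|1-\xi|\leq2\rho\}$.

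We first bound $u$ from above when $\lambda$ lies in the $k$-th set of the union $\mathcal U$. By (\ref{near}), $2^{-k-3}\leq\rho\leq2^{3-k}$ and $2^k\eps_k\leq C\eta$. Hence $\psi(|1-\xi|)\leq C\eta$ on $B$. Off $B$ we have $|\xi-z^2|\geq\frac12\max(\rho,|1-\xi|)$. The arc $\{|1-\xi|\leq s\}$ has length at most $Cs$, so
\begin{equation}\label{upper}
u(z)\leq C\eta+C\eta\Big(\frac{t^2}{\rho^2}+\sum_{i=0}^K4^i\eps_i\Big)\leq C_*\eta
\end{equation}
with an absolute constant $C_*$.

Next, for every $z\in\md$ the set $B$ has harmonic measure at least $c$ at the point $z^2$. Indeed, if $1-|z|^2\leq\rho/4$, then $B$ contains all $\xi$ with $|\xi-z^2|\leq2(1-|z|^2)$. Otherwise the Poisson kernel is at least $c/\rho$ on $B$, and $B$ has length at least $\rho$. Therefore
\begin{equation}\label{low}
u(z)\geq c\,\psi(s)\quad\text{for some }s\in[\rho/2,2\rho]\cap[0,2].
\end{equation}

Now set
$$\mathcal G(z)=\log\frac1{|z|}-\frac{u(z)}{2C_*},\qquad G=\{z\in\md:\mathcal G(z)>0\}.$$
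Since $u\geq\min\psi>0$, the closure $\overline G$ lies in $\md$. By the maximum principle every component of $G$ contains $0$. So $G$ is a regular domain, and $\mathcal G$ is its Green's function with pole at $0$. By (\ref{upper}), $\mathcal G\geq\eta/2$ on the preimage of $\mathcal U$.

We claim that $\overline G\subset Z$ if $c_*$ is small enough. For $z\in\overline G$, (\ref{low}) gives $\eta\geq\frac12\min(1,\log\frac1{|z|})\geq c\psi(s)$. If $s\geq t$, then $\psi(s)=2^k\eps_k$ for some $k$ with $2^{-k-5}\leq\rho\leq2^{5-k}$, and so $z\in Z_k$. If $s<t$, then $ct\leq\eta\leq\rho\leq2t$. Since $\eps_K\leq2\cdot4^{-K}$, this gives $z\in Z_K$.

Let $\omega$ be the harmonic measure of $G$ at $0$. For $s>0$, the function $\Re\frac{s}{s+1-z^2}$ is positive and harmonic in $\md$. It is at least $\frac14$ where $\rho\leq s$, and at most $s$ at the origin. Hence $\omega(\{\rho\leq s\})\leq4s$, and in particular $\omega(Z_k)\leq C2^{-k}$. The Poisson-Jensen formula \cite[Theorem 4.5.1]{R} reads
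$$\sum_{z\in G,\ h(z)=0}\mathcal G(z)=\int_{\partial G}\log|h|\,d\omega,$$
and (\ref{jensen}) follows.
\end{proof}

\section{Proof of the upper bound in Theorem \ref{thm2}(a)}\label{pbig}

Let $p>1$ and $q=\min(2,\frac{p+1}2)$, so that $1<q<p$. Fix $0\leq k\leq j$. We apply Theorem \ref{zeros} with
$$K=k,\qquad\eps_i=4^{-j}2^{k-i}\quad(0\leq i\leq k).$$
These numbers are admissible, since $\sum_i4^i\eps_i\leq2\cdot4^{k-j}$, and we have $\Sigma_{jk}\subset\mathcal U$. By (\ref{conf}),
\begin{equation}\label{onZ}
\delta\geq\tfrac12c_*\eps_i\geq\tfrac12c_*4^{-j},\qquad|\lambda^2-4|^{\frac12}\geq c_*2^{-i}\qquad\text{on }Z_i.
\end{equation}

Put $\alpha=c_*4^{-j}/24$. Write $J-J_0=V_1+V_2$, where $V_1$ retains the matrix entries of modulus at most $\alpha$ and $V_2$ the others. Then $\|V_1\|\leq3\alpha$, and $V_2$ has finite rank. Let $X$ be the diagonal operator with entries $d_n\mathbf 1_{\{d_n>\alpha\}}$. An entry of $J-J_0$ in position $(m,n)$ has modulus at most $\min(d_m,d_n)$. Hence $V_2=X^{\frac12}UX^{\frac12}$ with a tridiagonal $U$ satisfying $\|U\|\leq3$.

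We take $J_1=J_0+V_1$ as the reference operator. If $\delta>6\alpha$, then
$$\lambda-J_1=|\lambda-J_0|^{\frac12}\Big(W-|\lambda-J_0|^{-\frac12}V_1|\lambda-J_0|^{-\frac12}\Big)|\lambda-J_0|^{\frac12}$$
with $W$ unitary, and the middle factor has an inverse of norm at most $2$. By (\ref{onZ}), the function
$$h(z)={\det}_2\big(I-(\lambda-J_1)^{-1}V_2\big)={\det}_2\big(I-X^{\frac12}(\lambda-J_1)^{-1}X^{\frac12}U\big),$$
with $h(0)=1$, is therefore holomorphic near $Z$. Its zeros there correspond to the eigenvalues of $J$. From (\ref{det}), H\"older's inequality, (\ref{res}) and (\ref{onZ}) we get, on $Z_i$,
$$\log|h|\leq C(q)\big\|X^{\frac12}|\lambda-J_0|^{-\frac12}\big\|_{\mathbf S_{2q}}^{2q}\leq C(q)\,2^i\eps_i^{1-q}\sum_{d_n>\alpha}d_n^q.$$
Since $q>1$, we have $\sum_i\eps_i^{1-q}\leq C(q)4^{j(q-1)}$. Thus (\ref{jensen}) and (\ref{near}) yield
$$S_{jk}\leq C(p)\,4^{-j(p-1)}\sum_{\lambda\in\sigma_d(J)\cap\Sigma_{jk}}\eta\ \leq\ C(p)\,4^{-j(p-q)}\sum_{d_n>c4^{-j}}d_n^q.$$
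The right-hand side does not depend on $k$. Using $q<p$ we conclude that
$$\sum_{j\geq0}\max_{k\leq j}S_{jk}\leq C(p)\sum_nd_n^q\sum_{j:\ c4^{-j}<d_n}4^{-j(p-q)}\leq C(p)\|d\|_{l^p}^p.$$
This proves $A_p(F)\leq C(p)\|F\|$.

\section{Proof of the upper bound in Theorem \ref{thm2}(b)}\label{pone}

Suppose for the moment that $d\neq0$ has finite support. We cover the support by consecutive intervals $I\subset\mz$, called \emph{blocks}, starting at its left end. Writing $m_I=\sum_{n\in I}d_n$, we let each block be the shortest interval with the given starting point such that
$$|I|\,m_I\geq1.$$
We stop as soon as the support is covered. Note that $\sum_Im_I=\|d\|_{l^1}$.

\begin{lemma}\label{detlem}
Let $L(z)=\det(I-(\lambda-J_0)^{-1}(J-J_0))$. There is a holomorphic function $g$ on $\md$ with $g(0)=0$ such that
$$\log|L(z)|\leq\Re g(z)+C\sum_I\Phi(m_I,z),$$
where
$$\Phi(m,z)=\begin{cases}(m/\rho)^{\frac12},&\rho\leq2m,\\[4pt]
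\dfrac m\rho\Big(\dfrac m\rho+\min\Big(1,\dfrac{m^2}{\rho\eta}\Big)\Big),&\rho>2m.\end{cases}$$
\end{lemma}

We postpone the proof to Section \ref{detproof} and first draw the consequences.

\begin{prop}\label{blocks}
If $d$ has finite support and $\eps_0,\dots,\eps_K$ are admissible, then
$$\sum_{\lambda\in\sigma_d(J)\cap\mathcal U}\frac\delta\kappa\leq C\sum_Im_I\big(1+\Gamma(m_I)\big),\qquad\Gamma(m)=\sum_{k\leq K,\ 2^{-k}\geq m}\min\Big(1,\frac{m^2}{\eps_k}\Big).$$
\end{prop}

\begin{proof}
We apply Theorem \ref{zeros} to $h=Le^{-g}$. On $Z_k$ we have $\rho\asymp2^{-k}$ and $\rho\eta\geq c_*\eps_k$. Hence
$$2^{-k}\sup_{Z_k}\Phi(m,\cdot)\leq C\begin{cases}(m2^{-k})^{\frac12},&2^{-k}<m,\\ m^22^k+m\min(1,m^2/\eps_k),&2^{-k}\geq m.\end{cases}$$
Here we used that both expressions defining $\Phi$ are comparable to $1$ when $\rho\asymp m$. The sum over $k$ is at most $Cm(1+\Gamma(m))$, and (\ref{near}) completes the proof.
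\end{proof}

For general $d\in l^1(\mz)$, let $J^{(N)}$ be obtained by resetting $a_n,b_n,c_n$ to their free values for $|n|>N$. Its sequence $d^{(N)}$ satisfies $d^{(N)}\leq d$, and $J^{(N)}\to J$ in norm. Isolated eigenvalues are stable together with their multiplicities, and $\mathcal U$ is open. Therefore
\begin{equation}\label{lsc}
\sum_{\lambda\in\sigma_d(J)\cap\mathcal U}\frac\delta\kappa\leq\liminf_{N\to\infty}\sum_{\lambda\in\sigma_d(J^{(N)})\cap\mathcal U}\frac\delta\kappa.
\end{equation}

Now let $F$ be monotone. By monotone convergence we may assume that $F_{jk}=0$ for large $j$. For $0\leq\tau<F_{00}$, let $K$ be the largest $k$ such that $F_{jk}>\tau$ for some $j$. For $k\leq K$ put
$$j(k)=\max\{j:F_{jk}>\tau\},\qquad\eps_k=4^{-j(k)}.$$
By monotonicity these are well defined and $j(k)\geq j(K)\geq K$, so the $\eps_k$ are admissible. Denote the associated set and function by $\mathcal U_\tau$ and $\Gamma_\tau$. Since $\mathcal U_\tau$ contains every $\Sigma_{jk}$ with $F_{jk}>\tau$,
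\begin{equation}\label{cake}
\sum_{j,k}F_{jk}S_{jk}\leq\int_0^{F_{00}}d\tau\sum_{\lambda\in\sigma_d(J)\cap\mathcal U_\tau}\frac\delta\kappa.
\end{equation}

If $m>1$, then $\Gamma_\tau(m)=0$. If $m\leq1$, let $\mu$ be the largest integer with $2^{-\mu}\geq m$. For $k\leq\min(K,\mu)$, the index $j=\min(j(k),\mu)$ satisfies $j\geq k$, $F_{jk}>\tau$ and $\min(1,m^2/\eps_k)\leq4^{j-\mu}$. Thus
$$\Gamma_\tau(m)\leq\sum_{j=0}^\mu4^{j-\mu}\,\#\{k:F_{jk}>\tau\},\qquad\text{so}\qquad\int_0^{F_{00}}\Gamma_\tau(m)\,d\tau\leq\tfrac43\|F\|.$$
Also $F_{00}\leq\|F\|$. By Proposition \ref{blocks}, the right-hand side of (\ref{cake}), taken for $J^{(N)}$, is at most $C\|F\|\,\|d\|_{l^1}$. By (\ref{lsc}) and Fatou's lemma the same bound holds for $J$. This proves $A_1(F)\leq C\|F\|$.

\subsection{Proof of Lemma \ref{detlem}}\label{detproof}

Consider the recurrence
\begin{equation}\label{rec}
\begin{aligned}
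y_{n+1}&=(1+z^2)y_n-z^2y_{n-1}-w_n,\\
w_n&=zb_ny_n+z^2(a_{n-1}c_{n-1}-1)y_{n-1}.
\end{aligned}
\end{equation}
We introduce $X_n=(P_n,Q_n)^T$ by $y_n=P_n-z^2Q_n$ and $y_{n-1}=P_n-Q_n$. Then (\ref{rec}) becomes
\begin{equation}\label{trans}
X_{n+1}=\Lambda X_n-\frac{w_n}{1-z^2}\binom11,\qquad\Lambda=\diag(1,z^2).
\end{equation}
For an interval $I$, let $T_I(z)$ be the matrix that transports $X$ across $I$. It is holomorphic in $\md$. We claim that if $I$ contains the support of $d$, then
\begin{equation}\label{LT11}
L(z)=(T_I(z))_{11}.
\end{equation}
Indeed, let $J_N$ and $J_{0,N}$ be the sections of $J$ and $J_0$ on $[-N,N]$, with $N$ large. The solution of (\ref{rec}) with $y_{-N-1}=0$, $y_{-N}=1$ satisfies $y_{N+1}=z^{2N+1}\det(\lambda-J_N)$. It starts from $X_{-N}=(1-z^2)^{-1}(1,1)^T$, so $y_{N+1}\to(T_I)_{11}/(1-z^2)$ as $N\to\infty$. For $J_0$ the limit is $1/(1-z^2)$. The quotient of the two determinants is $\det(I-(\lambda-J_{0,N})^{-1}(J-J_0))$, which tends to $L(z)$ by strong resolvent convergence. This proves (\ref{LT11}).

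It follows that $|L|\leq\prod_I\|T_I\|$, the product being taken over the blocks. So it suffices to find, for each block, a holomorphic $g_I$ with $g_I(0)=0$ and
\begin{equation}\label{goal}
\log\|T_I\|\leq\Re g_I+C\Phi(m_I,z).
\end{equation}

Let $I=\{n_0,\dots,n_0+\ell-1\}$ and $m=m_I$, and write $T_I=\Lambda^\ell+E$. Then $E(0)=0$. Take $\|X_{n_0}\|=1$ and put $Y_n=\max(|y_n|,|y_{n-1}|)$, so that $|w_n|\leq(3d_n+d_n^2)Y_n$. Iterating (\ref{trans}) gives
\begin{equation}\label{duh}
X_n=\Lambda^{n-n_0}X_{n_0}-\sum_{i=n_0}^{n-1}\frac{w_i}{1-z^2}\binom{1}{z^{2(n-1-i)}}.
\end{equation}
By the minimality of the block, $(\ell-1)\sum_{i=n_0}^{n_0+\ell-2}d_i<1$. In particular $d_i<1$ at all sites of $I$ except possibly the last. Since $|1-z^{2j}|\leq j|1-z^2|$, we deduce from (\ref{duh}) that
$$Y_n\leq\sqrt2+4(\ell-1)\sum_{i=n_0}^{n-1}d_iY_i,\qquad n\in I.$$
Gronwall's inequality gives $Y_n\leq\sqrt2e^4$ on $I$. Inserting this in (\ref{duh}) with $n=n_0+\ell$, we obtain
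\begin{equation}\label{Ebound}
\|E\|\leq Cm(1+m)/\rho.
\end{equation}

If $m>1$, we take $g_I=0$. Then $\rho<2<2m$ and
$$\log\|T_I\|\leq\log(1+Cm^2/\rho^2)\leq C(m/\rho)^{\frac12},$$
which is (\ref{goal}). If $m\leq1$, we take
$$g_I=\frac{1-z^2}{1-z^2+m}\,E_{11}.$$
As $\Re(1-z^2)>0$, the denominator has modulus at least $\max(\rho,m)$. So (\ref{Ebound}) gives
\begin{equation}\label{gbound}
|g_I|\leq C,\qquad|g_I-E_{11}|\leq C(m/\rho)^2.
\end{equation}
For $\rho\leq2m$, (\ref{goal}) follows from the first of these bounds and $\log\|T_I\|\leq\log(1+Cm/\rho)$.

It remains to treat $\rho>2m$. Put $\beta=1-|z|^{4\ell}$. Since $\ell\geq1/m$, we have $\beta\geq\frac12\min(1,\eta/m)$. For a unit vector $x=(x_1,x_2)^T$,
\begin{align*}
\|T_Ix\|^2&\leq1-\beta|x_2|^2+2\Re E_{11}+6\|E\||x_2|+\|E\|^2\\
&\leq1+2\Re E_{11}+10\|E\|^2/\beta.
\end{align*}
We also have the trivial bound $\log\|T_I\|\leq\|E\|\leq\Re E_{11}+2\|E\|$. Together with (\ref{Ebound}), these give
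$$\log\|T_I\|-\Re E_{11}\leq5\|E\|\min\Big(1,\frac{\|E\|}\beta\Big)\leq C\,\frac m\rho\min\Big(1,\frac m\rho+\frac{m^2}{\rho\eta}\Big).$$
Now (\ref{goal}) follows from the second bound in (\ref{gbound}). The lemma is proved with $g=\sum_Ig_I$. \qed

\begin{rem}\label{gauge}
By (\ref{LT11}) and the continuity of determinants in trace norm, for $d\in l^1(\mz)$ the discrete spectrum depends only on $b_n$ and $a_nc_n$. Replacing $(a_n,c_n)$ by $(a_nc_n,1)$, we see that in Theorems \ref{thm1} and \ref{thm2}(b) the norm $\|d\|_{l^1}$ can be replaced by $\sum_n(|b_n|+|1-a_nc_n|)$, the quantity used in \cite{G}.
\end{rem}

\section{Proof of the lower bounds in Theorem \ref{thm2}}\label{lower}

\begin{lemma}\label{test}
Let $p\geq1$ and $w\geq0$. Suppose that $\sum_{\lambda\in\sigma_d(J)}w(\lambda)\leq A\|d\|_{l^p}^p$ for all $J$. Then
$$\frac1\pi\int_0^\pi w(2\cos t+iv)\,dt\leq Av^p$$
for every $v>0$ for which the integrand is Riemann integrable.
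\end{lemma}

\begin{proof}
Take $b_1=\dots=b_N=iv$ and $a_0=c_0=a_N=c_N=0$, and leave all other entries free. The sites $1,\dots,N$ decouple and produce the eigenvalues $2\cos\frac{\pi n}{N+1}+iv$, $1\leq n\leq N$. Moreover, $\|d\|_{l^p}^p\leq Nv^p+4\max(1,v)^p$. Divide by $N$ and let $N\to\infty$.
\end{proof}

We apply the lemma with $v=4^{-j}$ to the weight that equals $F_{jk}\delta^p/\kappa$ on each $\Sigma_{jk}$ and vanishes elsewhere. For $k\leq j$, the point $2\cos t+iv$ lies in $\Sigma_{jk}$ whenever $4^{-k}\leq2-2\cos t\leq2\cdot4^{-k}$. These $t$ fill an interval of length at least $c2^{-k}$, on which $\kappa\leq C2^{-k}$. Hence $\sum_kF_{jk}\leq CA_p(F)$. This completes the proof of parts (a) and (b).

\subsection{Proof of Theorem \ref{thm2}(c)}

We use one weak imaginary potential to amplify waves near $\lambda=2$. Distant reflectors then turn this amplification into eigenvalues, one scale at a time. Adding far separated perturbations in succession is a familiar device; compare \cite{B1}.

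All operators in this proof have $a_n=c_n\equiv1$ and finitely supported $b$. Start (\ref{trans}) with $X=(1,0)^T$ to the left of the support. Let $(P,Q)^T$ be its value just after the last site of the support, and put $R=Q/P$. These are rational functions of $z$, and $P=L$ by (\ref{LT11}). A site with potential $b$ acts by the matrix
\begin{equation}\label{site}
\begin{pmatrix}1-\gamma&\gamma z^2\\-\gamma&(1+\gamma)z^2\end{pmatrix},\qquad\gamma=\frac{zb}{1-z^2}.
\end{equation}
For $z=e^{it}$ we have $\gamma=ib/(2\sin t)$. If we add a site with potential $b$ at distance $\ell$ to the right of the support, the new functions are
\begin{equation}\label{add}
\tilde P=P\,(1-\gamma+\gamma z^{2\ell}R),\qquad\tilde R=\frac{(1+\gamma)z^{2\ell}R-\gamma}{1-\gamma+\gamma z^{2\ell}R}.
\end{equation}

Fix an integer $n\geq1$ and a sufficiently small absolute constant $t_*>0$. For $1\leq\nu\leq n$ put
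$$t_\nu=16^{\nu-n}t_*,\qquad B_\nu=\{e^{it}:t_\nu\leq t\leq2t_\nu\}.$$
On $B_\nu$ we have $\frac1{2t_\nu}\leq\frac1{\sin t}\leq\frac2{t_\nu}$.

We begin with $b_0=1$ and $b_1=\dots=b_N=-i/N$. After the site $0$ we have $|R|=(1+4\sin^2t)^{-1/2}$. At each of the next $N$ sites, $\gamma=1/(2N\sin t)$. Uniformly on $\bigcup_\nu B_\nu$, the matrix (\ref{site}) then has eigenvalues $1-\gamma+O(N^{-2})$ and $z^2(1+\gamma)+O(N^{-2})$, with eigenvectors within $O(N^{-1})$ of the coordinate vectors. Its $N$-th power is therefore
$$\diag\big(e^{-1/(2\sin t)},\,z^{2N}e^{1/(2\sin t)}\big)+O(N^{-1}).$$
Since $\frac12\log5<1$, we can fix $N$ so large that $P\neq0$ and $\big|\log|R|-1/\sin t\big|\leq1$ on all the arcs $B_\nu$.

For $\nu=1,\dots,n$, in this order, we now add a site with potential $e^{-1/(4t_\nu)}$ at a large distance $\ell_\nu$. We claim that before step $\nu$,
\begin{equation}\label{ind}
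P\neq0,\qquad\Big|\log|R|-\frac1{\sin t}\Big|\leq2\qquad\text{on }B_\nu\cup\dots\cup B_n.
\end{equation}
Assume this for some $\nu$. On $B_{\nu+1}\cup\dots\cup B_n$ we have $1/\sin t\leq1/(8t_\nu)$. For small $t_*$ it follows that $|R|\geq1$ and
$$|\gamma R|\leq\frac{e^2}{16t_\nu}e^{-1/(8t_\nu)}\leq t_\nu$$
there. By (\ref{add}), on these arcs $\tilde P\neq0$ and $\log|R|$ changes by at most $8t_\nu$, whatever $\ell_\nu$ is. As $\sum_\nu8t_\nu\leq1$, the claim follows by induction.

We next locate the eigenvalues created in step $\nu$, writing $\ell=\ell_\nu$. By (\ref{ind}), there is a holomorphic function $H$ on a complex neighbourhood of $[t_\nu,2t_\nu]$, independent of $\ell$, such that
$$e^{H(t)}=\frac{\gamma R}{\gamma-1}\Big|_{z=e^{it}},\qquad\frac1{6t_\nu}\leq\Re H\leq\frac3{t_\nu}.$$
By (\ref{add}), $\tilde P(e^{it})=0$ whenever
$$t=\frac{\pi m}\ell+\frac{iH(t)}{2\ell},\qquad m\in\mz.$$
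For large $\ell$ and each $m$ with $\pi m/\ell\in[t_\nu,2t_\nu]$, the contraction principle gives a solution $t=\pi m/\ell+O(1/\ell)$. Different $m$ give different solutions, and $\Im t\asymp1/(t_\nu\ell)$. We obtain at least $ct_\nu\ell$ eigenvalues with $\eta\asymp1/(t_\nu\ell)$ and $\rho\asymp t_\nu$. By (\ref{near}), they satisfy
\begin{equation}\label{family}
\delta\asymp1/\ell_\nu,\qquad r\asymp t_\nu^2,\qquad\sum\delta/\kappa\geq c.
\end{equation}

Moreover, $\tilde P\to(1-\gamma)P$ locally uniformly in $\md$ as $\ell\to\infty$. By Hurwitz's theorem, the eigenvalues from earlier steps move arbitrarily little if $\ell$ is large. So if $\ell_1,\ell_2,\dots$ increase fast enough, the final operator has a family of eigenvalues satisfying (\ref{family}) for every $\nu$. Its perturbation has norm $\|d\|_{l^1}\leq2+\sum_\nu e^{-1/(4t_\nu)}\leq3$.

The $\nu$-th family meets at most $C$ of the sets $\Sigma_{jk}$, all with $4^j\asymp\ell_\nu$. Hence there are pairs $(j_\nu,k_\nu)$, $1\leq\nu\leq n$, with $S_{j_\nu k_\nu}\geq c$. The $j_\nu$ can be made distinct and larger than any prescribed number. We carry out this construction for $n=1,2,\dots$, never using an index $j$ twice. Let $F_{jk}=1$ for all pairs so obtained, and $F_{jk}=0$ otherwise. Then $\|F\|=1$, while $A_1(F)\geq cn/3$ for every $n$. This proves part (c).

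\section{Proofs of Theorems \ref{thm1} and \ref{thm3}}\label{final}

In (\ref{main1}), (\ref{main2}) and (\ref{main3}), the eigenvalues with $r\geq4$ are controlled by (\ref{han}), so only the sets $\Sigma_{jk}$ matter. Put $f_i=f((i-1)_+\log4)$. This sequence is nonincreasing and $\sum_{i\geq0}f_i\leq2[f]$.

\begin{proof}[Proof of Theorem \ref{thm1}]
On $\Sigma_{jk}$ we have
$$\frac1{\log(e+1/\delta)}\leq\frac C{j+1},\qquad f\Big(\log_+\frac1r\Big)\leq f_k.$$
The arrays $F_{jk}=1/(j+1)$ and $F_{jk}=f_k$ are monotone, with $\|F\|=1$ and $\|F\|\leq2[f]$, respectively. So (\ref{main1}) and (\ref{main2}) follow from Theorem \ref{thm2}(a) and (b).

For optimality, let $\lambda=2\cos t+iv$. Then $\delta=v$ and $\kappa\leq1$, and for $v\leq1$ also $\kappa^2\leq4t^2+5v$. Hence $\int_0^\pi dt/\kappa\geq c\log(e+1/v)$ for all $v>0$. Lemma \ref{test}, applied to $w=\delta^p\varphi(\delta)/\kappa$, shows that $\varphi(v)\log(e+1/v)$ is bounded.
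\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
On $\Sigma_{jk}$ we have $f(\log\frac r\delta)\leq f_{j-k}$. For $p>1$, Theorem \ref{thm2}(a) with $F_{jk}=f_{j-k}$ gives (\ref{main3}).

Let $p=1$ and $M=\|d\|_{l^1}>0$. Fix integers $i,K\geq0$, and choose
$$\eps_k=\frac{4^{-i-k}}{2(1+|k-k_0|)^2},\qquad k_0=\log_2\frac1M.$$
These numbers are admissible, and $\mathcal U$ contains every $\Sigma_{jk}$ with $k\leq K$ and $j-k\leq i$. Let $m=2^{-\mu}\leq M$, with $\mu$ real. For $k\leq\mu$ we have $1+|k-k_0|\leq(1+\mu-k)(1+\mu-k_0)$, and so
$$m^2/\eps_k\leq C\,4^i(1+\mu-k_0)^2\,2^{k-\mu}.$$
It follows that
$$1+\Gamma(m)\leq C\big(1+i+\log(1+\mu-k_0)\big)\leq C(1+i)\log\log\frac{e^eM}m.$$
We apply Proposition \ref{blocks} to $J^{(N)}$. We have $m_I\geq d_n^{(N)}$ for $n\in I$, and $x\log\log(e^eM/x)$ is increasing on $(0,M]$. Therefore $\sum_Im_I\log\log(e^eM/m_I)\leq\mathcal N(d)$. Using (\ref{lsc}) and then letting $K\to\infty$, we obtain
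$$\sum_{j-k\leq i}S_{jk}\leq C(1+i)\,\mathcal N(d),\qquad i\geq0.$$
Summation by parts gives $\sum_{j,k}f_{j-k}S_{jk}\leq C\mathcal N(d)\sum_if_i$. This is the claimed bound for the left-hand side of (\ref{main3}).

Finally we turn to (\ref{gk}). We treat $\Omega_\theta^+$, the other sector being symmetric. Put $T=1+\tan\theta$. On $\Omega_\theta^+$ we have $|\lambda-2|\leq T\delta$. If $|\lambda-2|\geq1$, then $|\lambda-2|^{p-1/2}\leq T^p\delta^p$, and these eigenvalues are covered by (\ref{han}). If $|\lambda-2|<1$, then $r=|\lambda-2|$, and by (\ref{near}),
$$|\lambda-2|^{p-\frac12}\leq C\Big(\frac r\delta\Big)^p\frac{\delta^p}\kappa,\qquad\frac r\delta\leq T.$$
For $p>1$, we apply Theorem \ref{thm2}(a) with $F_{jk}=4^{p(j-k+1)}$ for $4^{j-k-1}\leq T$ and $F_{jk}=0$ otherwise. This array has $\|F\|\leq C(p)T^p$, which gives (\ref{gk}). For $p=1$, we apply the bound just proved with $f=T\,\mathbf 1_{[0,\log T]}$.
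\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} S.~B\"ogli, Schr\"odinger operator with non-zero accumulation points of complex eigenvalues, \emph{Comm. Math. Phys.} 352 (2017), 629--639.

\bibitem{B2} S.~B\"ogli, Improved Lieb-Thirring type inequalities for non-selfadjoint Schr\"odinger operators, arXiv:2111.03938.

\bibitem{BP} S.~B\"ogli and S.~Petpradittha, Optimal Lieb-Thirring type inequalities for Schr\"odinger and Jacobi operators with complex potentials, arXiv:2510.02288.

\bibitem{BP2} S.~B\"ogli and S.~Petpradittha, On the discrete spectrum of non-selfadjoint operators: a counterexample, arXiv:2602.02359.

\bibitem{BS} S.~B\"ogli and F.~\v Stampach, On Lieb-Thirring inequalities for one-dimensional non-self-adjoint Jacobi and Schr\"odinger operators, \emph{J. Spectr. Theory} 11 (2021), 1391--1413.

\bibitem{BGK} A.~Borichev, L.~Golinskii and S.~Kupin, A Blaschke-type condition and its application to complex Jacobi matrices, \emph{Bull. Lond. Math. Soc.} 41 (2009), 117--123.

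\bibitem{DHHK} M.~Demuth, F.~Hanauska, M.~Hansmann and G.~Katriel, Estimating the number of eigenvalues of linear operators on Banach spaces, \emph{J. Funct. Anal.} 268 (2015), 1032--1052.

\bibitem{FG} S.~Favorov and L.~Golinskii, A Blaschke-type condition for analytic and subharmonic functions and application to contraction operators, \emph{Amer. Math. Soc. Transl. Ser. 2} 226 (2009), 37--47.

\bibitem{FLLS} R.~L.~Frank, A.~Laptev, E.~H.~Lieb and R.~Seiringer, Lieb-Thirring inequalities for Schr\"odinger operators with complex-valued potentials, \emph{Lett. Math. Phys.} 77 (2006), 309--316.

\bibitem{G} L.~Golinskii, A remark on the discrete spectrum of non-self-adjoint Jacobi operators, arXiv:2101.01974.

\bibitem{GK} L.~Golinskii and S.~Kupin, Lieb-Thirring bounds for complex Jacobi matrices, \emph{Lett. Math. Phys.} 82 (2007), 79--90.

\bibitem{H} M.~Hansmann, An eigenvalue estimate and its application to non-selfadjoint Jacobi and Schr\"odinger operators, \emph{Lett. Math. Phys.} 98 (2011), 79--95.

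\bibitem{HK} M.~Hansmann and G.~Katriel, Inequalities for the eigenvalues of non-selfadjoint Jacobi operators, \emph{Complex Anal. Oper. Theory} 5 (2011), 197--218; arXiv:0901.1725.

\bibitem{HS} D.~Hundertmark and B.~Simon, Lieb-Thirring inequalities for Jacobi matrices, \emph{J. Approx. Theory} 118 (2002), 106--130.

\bibitem{LT} E.~H.~Lieb and W.~Thirring, Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities, in \emph{Studies in Mathematical Physics}, Princeton University Press, 1976, 269--303.

\bibitem{R} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{W} T.~Weidl, On the Lieb-Thirring constants $L_{\gamma,1}$ for $\gamma\geq1/2$, \emph{Comm. Math. Phys.} 178 (1996), 135--146.

\end{thebibliography}

\end{document}
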